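\documentclass[aps,onecolumn,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Mass ordering, fall and crossing of the elliptic flow of identified particles:\\ exact results for multisource thermal emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the flow coefficients of identified particles emitted by an arbitrary distribution of Lorentz-boosted Tsallis--Pareto or Boltzmann sources are studied without approximation. Their shape is controlled by the anisotropy $V(u)$ of the sources that move with transverse four-velocity $u$. If $V$ is nonnegative and nondecreasing, $v_2$ is proved to decrease with mass and to increase with $p_T$, at every mass, momentum, temperature and Tsallis index. No weaker condition on a nonnegative $V$ guarantees either property. When $V$ declines, the fall of $v_2$ and the inversion of the mass ordering obey sharp bounds. For Boltzmann sources with $\ln V$ concave in $\ln u$, the curves of two species cross at most once above a low, explicit momentum, the crossing momenta are ordered by mass, and no species lies below both a lighter and a heavier one.

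PACS: 25.75.Ld, 24.10.Pa
\end{abstract}

\maketitle

\section{Introduction}

Nuclear collisions at RHIC and the LHC create matter that expands collectively before it freezes out into hadrons. The expansion leaves its mark on the azimuthal distribution of the final-state particles,
\begin{equation}
\frac{dN}{d\varphi}\propto 1+2\sum_{k\ge1}v_k\cos[k(\varphi-\Psi_k)],
\end{equation}
whose second coefficient is the elliptic flow. In Pb-Pb collisions at $\sqrt{s_{NN}}=5.02$ TeV, $v_2(p_T)$ rises, peaks and falls. Heavier particles have smaller $v_2$ at low $p_T$ and peak later. The pion and proton curves cross, and at intermediate $p_T$ the baryons lie above the mesons \cite{alice18}.

Wang, Ma, Gao and Fan \cite{wang} described these data with the multisource thermal model and a Tsallis--Pareto function. They stretched one momentum component by an empirical factor $a_x(p_T)$ and adjusted four parameters for each of 43 combinations of species and centrality. Because every species is tuned separately, this does not show which features a \emph{common} set of thermal sources can produce.

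Previous studies answer that question in special cases. Mass ordering was found in simple flow models \cite{huovinen} and in blast-wave parametrizations \cite{retiere}, and thin shells were solved to first order in the anisotropy \cite{pratt}. The most general analytic treatment that we know is due to Borghini and Ollitrault \cite{borghini}. It is a low-temperature saddle-point approximation, made separately for slow and fast particles. Guillen and Ollitrault \cite{guillen} allowed an arbitrary velocity distribution and fitted spectra up to about 6 GeV, but averaged over azimuth. The crossing is usually attributed to quark coalescence \cite{molnar}. It also appears in calculations that combine hydrodynamics with fragmentation \cite{alice22}, and recent work treats both the fall and the baryon--meson splitting as non-hydrodynamic \cite{samanta}. A core--corona Tsallis model \cite{tang} and a nearly isotropic outer edge of the fireball \cite{ramamurti} have been proposed to account for the behavior at higher $p_T$.

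In this paper, the empirical stretch is replaced by Lorentz boosts with an arbitrary distribution, and three theorems are proved for every harmonic. Theorem 1 gives the condition for mass ordering and for a monotonic rise. Theorem 2 gives sharp bounds on their violation. Theorem 3 determines the crossing pattern when the anisotropy has a single hump. No expansion in temperature or anisotropy is made. The likelihood-ratio and sign-change methods that we use are classical \cite{karlin}; to our knowledge the three theorems are new.

\section{Model and formulation}

\subsection{Sources and flow coefficients}

In the rest frame of a source, particles of energy $E$ have the isotropic distribution
\begin{equation}
f(E)=\Big(1+\frac{E}{nT}\Big)^{-n},\qquad 1<n\le\infty ,
\end{equation}
where $n=\infty$ means $e^{-E/T}$. This is proportional to the function $[1+(E-m)/(nC)]^{-n}$ of Ref.~\cite{wang}, with $C=T+m/n$. We set $T=1$ and write $p=p_T>0$ and $M=\sqrt{m^2+p^2}$, with $m>0$.

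A source has transverse four-velocity of modulus $u$ and azimuth $\psi$, and $\gamma=\sqrt{1+u^2}$. For boost-invariant freeze-out at fixed proper time \cite{cooper},
\begin{equation}
\frac{dN}{dy\,d^2p}\propto\int d\Omega(u,\psi)\int d\eta\,M\cosh\eta\;
f\big(M\gamma\cosh\eta-pu\cos(\varphi-\psi)\big).
\label{model}
\end{equation}
Here $\Omega$ is any finite positive measure with $0<u\le U$, common to all species. Let $\mu$ be its distribution of $u$, assumed not to be concentrated at one point, and let $U$ be the top of its support. Fix $k\ge1$ and define the \emph{anisotropy profile} $V(u)$ as the mean of $\cos k(\psi-\Psi_k)$ over the sources with given $u$.

The function $f$ is a mixture of $e^{-\beta E}$ with weight $\beta^{n-1}e^{-n\beta}$. Integration over $\eta$ and $\varphi$ therefore gives $v\equiv v_k$ as
\begin{equation}
v(m,p)=\frac1Z\int VG_k\,d\mu,\qquad Z=\int G_0\,d\mu,\qquad
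G_F=\int_0^\infty\beta^{n-1}e^{-n\beta}K_1(a\beta)F(b\beta)\,d\beta ,
\label{v}
\end{equation}
where $a=M\gamma$, $b=pu$, and $G_j$ denotes $G_F$ for $F=I_j$. For $n=\infty$, $G_F=K_1(a)F(b)$. We call $R=G_k/G_0\in(0,1)$ the response. The probability measure $dP_m=G_0\,d\mu/Z$ gives the speed of the source from which a detected particle came, and $v=\int VR\,dP_m$.

\subsection{Properties of the kernel}

A dot denotes $t\,d/dt$. Put $A_F=\dot F/F$ and $A_j=A_{I_j}$, and define
\begin{equation}
B=-\frac{\dot K_1}{K_1},\qquad Q=B-1=\frac{tK_0}{K_1},\qquad s=A_k-A_0,\qquad J=\frac1{tK_1}.
\end{equation}
Then $A_J=Q$. Bessel's equation gives
\begin{equation}
\dot A_j=t^2+j^2-A_j^2,\qquad \dot Q=Q^2+2Q-t^2 .
\label{ric}
\end{equation}
We use two published representations, from Theorem 2.1 of Ref.~\cite{hamana} and from Ref.~\cite{ismail}:
\begin{equation}
\frac{K_0(t)}{K_1(t)}=1-\int_0^\infty\frac{d\nu(y)}{t+y}=\int_0^\infty\frac{t\,d\tilde\nu(y)}{t^2+y^2}.
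\label{reps}
\end{equation}
The measures are $d\nu=dy/\{y[K_1(y)^2+\pi^2I_1(y)^2]\}$ and $d\tilde\nu=4\,dy/\{\pi^2y[J_1(y)^2+Y_1(y)^2]\}$. The expansion $K_0/K_1=1-1/(2t)+3/(8t^2)+\cdots$ shows that $\int d\nu=1/2$ and $\int y\,d\nu=3/8$.

The next lemma collects Bessel inequalities of a classical type, with proofs for completeness.

\medskip\noindent\textbf{Lemma 1.} {\it For $t>0$:

(i) $t<B<t+1$, $0<B'<1$, $B'\ge1-3/(8t^2)$, $B''>0$ and $0<-B'''\le9/(4t^4)$. Also $B'/t$ decreases.

(ii) $A_0$, $Q$ and $A_k$ increase, and $A_0\le Q<A_k$.

(iii) $s$ decreases strictly to zero, and $s>k^2/(k+2t)$.

(iv) $A_0'\ge t/\sqrt{1+t^2}$.}

\medskip\noindent\emph{Proof.} (i) Eq.~(\ref{reps}) gives $B=t+\frac12+\int y\,d\nu/(t+y)$ and $B'/t=2\int y^2d\tilde\nu/(t^2+y^2)^2$. All claims follow from these formulas and their derivatives.

(ii) $I_j$ is a power series with positive coefficients, so $\dot A_j$ is a variance and is positive. The ratio $Q/t$ increases by Eq.~(\ref{reps}), and $A_0/t=(\ln I_0)'$ increases because $I_0$ is a Laplace transform. Thus $\dot Q\ge Q$ and $\dot A_0\ge A_0$. By Eq.~(\ref{ric}) this means $A_0^2+A_0\le t^2\le Q^2+Q$, so $A_0\le Q$.

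Next, $(Q+\frac12)/t$ decreases strictly by the first formula in (i), which gives $Q^2+Q<t^2+\frac12$. The function $\alpha=(A_1+\frac12)/t$ obeys $\alpha'=1+3/(4t^2)-\alpha^2$, and $\alpha'<0$ near $0$. At a first zero of $\alpha'$ we would have $\alpha''=-3/(2t^3)<0$, which is impossible. Hence $\alpha'<0$, that is, $A_1^2+A_1>t^2+\frac12$, and so $A_1>Q$. For $k\ge2$, the difference $A_k-A_1$ starts at $k-1$ and by Eq.~(\ref{ric}) cannot reach zero.

(iii) We have $\dot s=k^2-s(A_k+A_0)$, and $s=k-kt^2/(2k+2)+\cdots$ near $0$. At a first zero of $\dot s$ we would have $\ddot s=-s(\dot A_k+\dot A_0)<0$, which is impossible. So $\dot s<0$ and $s>k^2/(A_k+A_0)$. Since $\dot A_j>0$, $A_j<t+j$. The limit follows from $A_j=t-\frac12+O(1/t)$.

(iv) The ratio $r=I_1/I_0$ obeys $r'+r/t=1-r^2$, and $A_0'=t(1-r^2)$. Let $z=\sqrt{1+t^2}$ and $\bar r=\sqrt{1-1/z}$. Then
\[
\sqrt{z(z+1)}\,\Big(\bar r'+\frac{\bar r}t\Big)=1+\frac{z+1}{2z^2}>\sqrt{1+1/z}=\sqrt{z(z+1)}\,(1-\bar r^2).
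\]
As $\bar r>r$ near $0$, it follows that $\bar r>r$ everywhere. $\square$

\medskip
Put $x=b/a<1$ and substitute $t=a\beta$ in Eq.~(\ref{v}). For $F=I_0$, $J$ or $I_k$, let $\langle\cdot\rangle_F$ be the average with weight
\begin{equation}
t^{n-1}e^{-nt/a}K_1(t)F(xt)\,dt .
\label{weight}
\end{equation}
For $n=\infty$ it is evaluation at $t=a$. Then
\begin{equation}
G_{\tilde F}/G_F=\langle(\tilde F/F)(xt)\rangle_F,\qquad -M\partial_M\ln G_F=\langle B(t)\rangle_F ,
\label{avg}
\end{equation}
where $\partial_M$ is taken at fixed $p$. For finite $n$, integration by parts gives, for smooth $Y$ of polynomial growth,
\begin{equation}
\langle\dot Y\rangle_F=\big\langle[\,nt/a+B(t)-A_F(xt)-n\,]\,Y\big\rangle_F .
\label{parts}
\end{equation}
In particular, the bracket has mean zero.

Two nondecreasing functions of one variable have nonnegative covariance. Hence multiplying a weight by a nondecreasing function cannot lower the mean of a nondecreasing function. By Lemma 1(ii), the weight (\ref{weight}) is multiplied by such a function of $t$ when $a$ or $x$ is raised, or when $I_0$ is replaced by $I_k$. Both $a$ and $x$ increase with $u$, and also with $p$ at fixed $m$. This proves the following.

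\medskip\noindent\textbf{Lemma 2.} {\it $R$ increases strictly with $u$, and $\langle B\rangle_0$ and $\langle B\rangle_k$ are nondecreasing in $u$. Also $\langle B\rangle_k\ge\langle B\rangle_0$, strictly for finite $n$, so $R$ is nonincreasing in $m$. The logarithmic slopes $\Gamma_F=p\partial_p\ln G_F$, taken at fixed $m$, satisfy $\Gamma_0\le\Gamma_J<\Gamma_k$.}

\medskip
The slope $\Gamma_0$ need not increase with $u$ for light particles. The auxiliary function $J$ is chosen so that its slope always does.

\medskip\noindent\textbf{Lemma 3.} {\it $\Gamma_J$ is nondecreasing in $u$.}

\medskip\noindent\emph{Proof.} Let $w=p/M$ and $\tau=u/\gamma$, so that $x=w\tau$. On functions of $(a,b)$ we have $p\partial_p=b\partial_b+w^2a\partial_a$ and $u\partial_u=b\partial_b+\tau^2a\partial_a$. Write $Q=Q(xt)$, $B=B(t)$ and $Y=Q-x^2B$. The function $Y$ increases with $t$, because
\[
Y'=x^2t\Big[\frac{B'(xt)}{xt}-\frac{B'(t)}t\Big]\ge0 .
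\]
Differentiating Eq.~(\ref{v}) twice, with all averages taken for $F=J$, gives
\begin{align*}
u\partial_u\Gamma_J&=\langle\dot Y\rangle+\Var Q+x^2\Var B-(w^2+\tau^2)\Cov(Q,B)\\
&=\langle\dot Y\rangle+\Cov(Q-B,Y)+(1-w^2)(1-\tau^2)\Cov(Q,B).
\end{align*}
For $n=\infty$ this equals $\dot Y(a)\ge0$. For finite $n$, Eq.~(\ref{parts}) turns it into
\begin{equation}
u\partial_u\Gamma_J=\frac na\Cov(t,Y)+(1-w^2)(1-\tau^2)\Cov(Q,B)\ge0 .\qquad\square
\end{equation}

\subsection{Mass ordering and monotonic rise}

\noindent\textbf{Theorem 1.} {\it Let $1<n\le\infty$, and let $\mu$ be arbitrary.

(a) If $\max(V,0)$ is nondecreasing, then $\partial v/\partial m<0$ wherever $v>0$. Thus $m_1<m_2$ and $v(m_2,p)>0$ imply $v(m_1,p)>v(m_2,p)$.

(b) If $V$ is nonnegative, nondecreasing and not zero $\mu$-almost everywhere, then $\partial v/\partial p>0$ for all $m$ and $p$.}

\medskip\noindent\emph{Proof.} Let $c=v(m,p)>0$ and $q=VG_k-cG_0=G_0(VR-c)$. Then $\int q\,d\mu=0$. Wherever $VR$ is positive it increases strictly, so $q$ changes sign once, from negative to positive. Hence $\int q\phi\,d\mu\ge0$ for nondecreasing $\phi$, with strict inequality for strictly increasing $\phi$.

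For (a), Eq.~(\ref{avg}) gives
\begin{equation}
-ZM\partial_Mv=\int q\,\langle B\rangle_k\,d\mu+c\int G_0\big(\langle B\rangle_k-\langle B\rangle_0\big)d\mu .
\end{equation}
Both terms are nonnegative by Lemma 2. The first is positive for $n=\infty$, and the second is positive for finite $n$.

For (b),
\begin{equation}
Zp\partial_pv=\int q\,\Gamma_J\,d\mu+\int VG_k(\Gamma_k-\Gamma_J)\,d\mu+c\int G_0(\Gamma_J-\Gamma_0)\,d\mu .
\end{equation}
The first term is nonnegative by Lemma 3. By Lemma 2 the second is positive and the third is nonnegative. $\square$

\medskip
Theorem 1 applies to the usual blast waves. Suppose the source at scaled radius $r\le1$ that moves in the direction $\psi$ has transverse rapidity $\rho=r^\lambda\rho_s(\psi)$ and weight $r^{\kappa-1}H(\psi)\,dr\,d\psi$. Here $\lambda,\kappa>0$, $H\ge0$ is arbitrary, and $\rho_s>0$ is a nondecreasing function of $\cos2\psi$. This class contains the sharp-edged model of Ref.~\cite{retiere}, with classical statistics and $\rho_s=\rho_0+\rho_2\cos2\psi$, $\rho_2\ge0$, for any spatial eccentricity. It also contains the Tsallis version of that model.

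\medskip\noindent\textbf{Corollary.} {\it In every such blast wave, the $v_2$ curves of two species never cross at a positive value. They rise monotonically if $V(0^+)\ge0$. Otherwise any fall is at most $|V(0^+)|$.}

\medskip\noindent\emph{Proof.} The joint density of $(\rho,\psi)$ is proportional to $\rho^{\kappa/\lambda-1}H(\psi)\rho_s(\psi)^{-\kappa/\lambda}$ on the set $\rho_s(\psi)\ge\rho$. So $V$ is the mean of $\cos2\psi$ under a fixed angular law, conditioned on $\cos2\psi$ exceeding a threshold that grows with $\rho$. Hence $V$ is nondecreasing, and Theorem 1 applies. If $V(0^+)<0$, apply part (b) to $V-V(0^+)$ and use $0<R<1$ for the remainder. $\square$

\subsection{Size of the fall and of the inversion}

The largest decline of the profile is
\begin{equation}
D=\sup_{u_1\le u_2}\,[V(u_1)-V(u_2)] .
\end{equation}

\noindent\textbf{Theorem 2.} {\it Let $V\ge0$ and $1<n\le\infty$. For $p_1<p_2$ and $m_1<m_2$,
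\begin{equation}
v(m,p_1)-v(m,p_2)\le D,\qquad v(m_2,p)-v(m_1,p)\le D\tanh(\Delta/4).
\label{bounds}
\end{equation}
With $\gamma_U=\sqrt{1+U^2}$ and $T$ restored, $\Delta=(M_2-M_1)(\gamma_U-1)/T$ for $n=\infty$, and $\Delta=(M_2-M_1)\gamma_U/T$ for finite $n$.

Conversely, let $u_1<u_2$ and $d=V(u_1)-V(u_2)>0$. Boltzmann sources at these two speeds can produce a fall arbitrarily close to $d$. For any prescribed value $\delta$ of $M_2-M_1$, they can produce an inversion arbitrarily close to $d\tanh[\delta(\gamma_2-\gamma_1)/4T]$.}

\medskip\noindent\emph{Proof.} Let $V^*(u)=\sup_{u'\le u}V(u')$. Then $0\le V^*-V\le D$, so the flow $v^*$ generated by $V^*$ satisfies $v\le v^*\le v+D$. It is nondecreasing in $p$ by Theorem 1(b). This gives the first bound.

For the second, let $h=VR$ be evaluated at $m_1$, and write $P_i=P_{m_i}$. By Lemma 2, $v(m_2,p)\le\int h\,dP_2$, and $dP_2/dP_1$ is nonincreasing. Since $R$ increases and $R<1$, the running maximum $h^*$ of $h$ satisfies $0\le h^*-h\le D$. Therefore
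\[
v(m_2,p)-v(m_1,p)\le\int(h^*-h)\,d(P_1-P_2)\le D\sup_S|P_1(S)-P_2(S)| .
\]
The range of $\ln(dP_2/dP_1)$ is at most the integral over $M$ of the range in $u$ of $\langle B\rangle_0/M$. For $n=\infty$ the latter range is at most $\gamma_U-1$, because $B'<1$. For finite $n$, Eq.~(\ref{parts}) with $Y=1$ and $B(t)>t>A_0(xt)$ gives $\langle t\rangle_0\le a$. Thus $1\le\langle B\rangle_0\le1+M\gamma_U$. In both cases $dP_2/dP_1$ lies in some interval $[\xi,\xi e^\Delta]$ and has mean one. Convexity then gives
\[
\sup_S|P_1(S)-P_2(S)|\le\frac{(1-\xi)(\xi e^\Delta-1)}{\xi(e^\Delta-1)}\le\tanh(\Delta/4).
\]

For the converse, note that as $p\to\infty$ we have $R\to1$, and the faster source is favored exponentially because $\gamma-u$ decreases. Take $p_1$ large, choose the weights so that the slower source dominates at $p_1$, and let $p_2\to\infty$. This gives the fall. For the inversion, let $p\to\infty$ with $M_2-M_1=\delta$, and put $\Delta'=\delta(\gamma_2-\gamma_1)$. Choose the weights so that the odds of the faster source are $e^{\Delta'/2}$ for the lighter particle. For the heavier particle they tend to $e^{-\Delta'/2}$, and the two probabilities differ by $\tanh(\Delta'/4)$. $\square$

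\medskip
The Boltzmann bounds are therefore optimal: for the second, take $u_1\to0$ and $u_2=U$. Moreover, for a given $V\ge0$, Theorems 1 and 2 show that three statements are equivalent:
\begin{itemize}
\item $V$ is nondecreasing;
\item $v$ is nonincreasing in $m$ for every $\mu$ and $n$;
\item $v$ is nondecreasing in $p$ for every $\mu$ and $n$.
\end{itemize}

\subsection{Profiles with a single hump}

Now let $n=\infty$. Assume that $V$ is positive and continuously differentiable, and that
\begin{equation}
\sigma(u)=uV'(u)/V(u)\quad\text{is nonincreasing.}
\label{hump}
\end{equation}
Examples are multiples of $u^\alpha\exp[-(u/u_0)^\lambda]$ and $u^\alpha/[1+(u/u_0)^\lambda]$, with $\alpha,\lambda>0$. The measure $\mu$ remains arbitrary.

\medskip\noindent\textbf{Theorem 3.} {\it Let $m_1<m_2<m_3$, and let $\mathcal I$ be the half-line of momenta on which $m_1^2M_1\ge6T^3$.

(a) At every $p$, $v(m_2,p)\ge\min\{v(m_1,p),v(m_3,p)\}$.

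(b) The difference $v(m_1,p)-v(m_2,p)$ has at most one zero $p_{12}$ in $\mathcal I$, and its slope there is negative. If $p_{12}$ and $p_{23}$ both lie in $\mathcal I$, then so does $p_{13}$, and $p_{12}\le p_{13}\le p_{23}$.

(c) The difference is positive whenever $-\sigma(U)\le k^2/(k+2pU/T)$. It is negative for all large $p$ if $\sigma(y)<0$ at some point $y<U$ of the support of $\mu$.

(d) Suppose that $\mu$ has support $[0,U]$ and $V$ has a unique maximum at $u_*\in(0,U)$. As $m/T\to\infty$, the maximum of $v(m,\cdot)$ tends to $V(u_*)$, and its position is $p=m\,[u_*+o(1)]$. At fixed $m$, $v\to V(U)$ as $p\to\infty$.}

\medskip
Part (d) is a uniform form of the velocity scaling of Ref.~\cite{borghini}. The main claim is (b), for which we need one more lemma. Define
\begin{equation}
L(\gamma)=\frac{K_1(M_2\gamma)}{K_1(M_1\gamma)},\qquad
W(u_1,u_2)=[L(\gamma_1)-L(\gamma_2)]\prod_{j=1,2}I_0(pu_j)K_1(M_1\gamma_j).
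\end{equation}
Since $L$ decreases strictly, $W>0$ for $u_1<u_2$.

\medskip\noindent\textbf{Lemma 4.} {\it For $p\in\mathcal I$, the function $p\partial_p\ln W$, taken at fixed masses, is nondecreasing in $u_1$ and in $u_2$ on the region $u_1<u_2$.}

\medskip\noindent\emph{Proof.} We use $\gamma$ as the variable, and primes on $L,\ell,e,\chi,g$ denote $\partial_\gamma$. Note that $M_1^3\ge6$, so $M_1>1.8$. Put $\varepsilon=3p^2/M_1^4$ and $\ell=-\ln L$. Then
\[
\ell'=\int_{M_1}^{M_2}B'(M\gamma)\,dM\ge\tfrac34(M_2-M_1).
\]
By Lemma 1(i), $\ell'$ is increasing and concave. Hence $\omega=-L'=\ell'e^{-\ell}$ is log-concave. Since $L(\gamma_1)-L(\gamma_2)=\int_{\gamma_1}^{\gamma_2}\omega\,d\gamma$, we have
\begin{equation}
p\partial_p\ln W=g(\gamma_1)+g(\gamma_2)+\bar\chi ,\qquad
g=A_0(pu)-\frac{p^2}{M_1^2}B(M_1\gamma).
\label{lnW}
\end{equation}
The bar denotes the average over $[\gamma_1,\gamma_2]$ with weight $\omega$, and
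\[
\chi=p\partial_p\ln\omega=e-\frac{e'}{\ell'},\qquad
e=-p\partial_p\ell=p^2\Big[\frac{B(M_1\gamma)}{M_1^2}-\frac{B(M_2\gamma)}{M_2^2}\Big].
\]
Here $e'\ge0$ because $B'/t$ decreases. Also
\[
e''=-p^2\int_{M_1}^{M_2}\gamma B'''(M\gamma)\,dM\le\frac{9p^2(M_2-M_1)}{4M_1^4}.
\]
It follows that $\chi'=e'-e''/\ell'+e'\ell''/\ell'^2\ge-\varepsilon$.

The average of a nondecreasing function is nondecreasing in each endpoint. We apply this to $\chi+\varepsilon\gamma$ and to $\gamma$. Translating the interval gives
\[
(\partial_{\gamma_1}+\partial_{\gamma_2})\bar\gamma=1+\Cov(\gamma,\partial_\gamma\ln\omega)\le1,
\]
by log-concavity. So $0\le\partial_{\gamma_j}\bar\gamma\le1$, and hence $\partial_{\gamma_j}\bar\chi\ge-\varepsilon$.

It remains to show $g'\ge\varepsilon$. Lemma 1(i) and (iv) give
\[
g'\ge\frac{p^2\gamma}{\sqrt{1+p^2u^2}}-\frac{p^2}{M_1}\ge p^2\Big[\frac1{\max(1,p)}-\frac1{M_1}\Big].
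\]
For $p\ge1$ the bracket is $m_1^2/[pM_1(M_1+p)]\ge m_1^2/(2M_1^3)\ge3/M_1^4$. For $p<1$ it is $(M_1-1)M_1^3/M_1^4>3/M_1^4$. $\square$

\medskip\noindent\emph{Proof of Theorem 3.} The function $h(u)=V(u)I_k(pu)/I_0(pu)$ does not depend on the mass, and $v(m,p)=\int h\,dP_m$. We have $uh'/h=\sigma(u)+s(pu)$, which decreases strictly. So $h'$ changes sign at most once, from positive to negative.

(a) The formula $K_1(M\gamma)=(M/\gamma)\int_0^\infty e^{-M^2z-\gamma^2/4z}dz$ gives, for any constant $c$,
\[
\frac{Z\,(v-c)}M=\int_0^\infty dz\,e^{-M^2z}\int e^{-\gamma^2/4z}\,(h-c)\,\frac{I_0(pu)}\gamma\,d\mu .
\]
We use the variation-diminishing property of the Laplace transform \cite{karlin}. It does not increase the number of sign changes, and if it preserves that number it preserves the sign pattern up to reversal. The function $h-c$ does not contain the pattern $(+,-,+)$. After two transforms, neither does $v-c$ as a function of $M$. This is (a).

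(b) Write $P_i$ and $Z_i$ for the quantities belonging to $m_i$. Symmetrizing $\iint[h(u)-h(u')]\,dP_1(u)\,dP_2(u')$ gives
\begin{equation}
v(m_1,p)-v(m_2,p)=\frac1{Z_1Z_2}\iint_{u_1<u_2}[h(u_2)-h(u_1)]\,W\,d\mu\,d\mu=\int_0^Uh'\,\Sigma\,du ,
\label{pair}
\end{equation}
where $\Sigma(u)=(Z_1Z_2)^{-1}\iint_{u_1\le u<u_2}W\,d\mu\,d\mu\ge0$.

We claim that $p\partial_p\ln\Sigma$ is nondecreasing in $u$ where $\Sigma>0$. Up to a constant, it is the mean of $p\partial_p\ln W$ over the rectangle $u_1\le u<u_2$, with weight $W\,d\mu\,d\mu$. Now
\[
\partial_{\gamma_1}\partial_{\gamma_2}\ln W=\frac{L'(\gamma_1)L'(\gamma_2)}{[L(\gamma_1)-L(\gamma_2)]^2}>0 .
\]
So on any rectangle, raising one variable multiplies the conditional weight of the other by an increasing function. By Lemma 4, the conditional mean of $p\partial_p\ln W$, given either variable, is nondecreasing in that variable. To pass from $u$ to $u'>u$, first remove the smallest values of $u_2$, namely $(u,u']$. Then add these values to the range of $u_1$, where they are the largest. Neither step lowers the mean, which proves the claim.

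Since $p\partial_ph=h\,s(pu)$, differentiation of Eq.~(\ref{pair}) gives
\begin{equation}
p\partial_p[v(m_1,p)-v(m_2,p)]=\int s(pu)\,h\,d(P_1-P_2)+\int_0^Uh'\,\Sigma\;p\partial_p\ln\Sigma\;du .
\end{equation}
At a crossing, both $h\,d(P_1-P_2)$ and $h'\Sigma\,du$ have total mass zero. The first measure changes sign from negative to positive and is integrated against a strictly decreasing function, so its term is negative. The second changes sign from positive to negative and is integrated against a nondecreasing function, so its term is nonpositive. Every zero in $\mathcal I$ thus has negative slope, and there can be only one.

If $p_{23}<p_{12}$, species 2 would lie below both of the others between these momenta, contrary to (a). So $p_{12}\le p_{23}$. Then $v(m_1,p)-v(m_3,p)$ is nonnegative at $p_{12}$ and nonpositive at $p_{23}$, which locates $p_{13}$.

(c) Under the first condition, Lemma 1(iii) gives $h'>0$, and Eq.~(\ref{pair}) is positive. Under the second, choose $y_0<y$ with $\sigma(y_0)<0$. For large $p$, $h'$ is below a negative constant on $[y_0,U]$, so pairs with $u_1\ge y_0$ contribute negatively to Eq.~(\ref{pair}). For fixed distinct speeds, $W=\exp\{-p[\theta(u_1)+\theta(u_2)+o(1)]\}$, where $\theta=\gamma-u$ decreases strictly. The same expression is a uniform upper bound. Pairs near $(y,U)$ therefore outweigh all pairs with $u_1<y_0$.

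(d) Let $p/m=\sinh\zeta\le U$ and $u=\sinh\rho$. Then $G_0$ equals $e^{-m\cosh(\rho-\zeta)}$ times a factor that is bounded above and below by powers of $m$. Since $\mu$ has full support, $P_m$ concentrates at $u=p/m$, uniformly in $p$. For $p>mU$ it remains concentrated at $U$, because $\Gamma_0=g$ increases with $u$ when $m^3\ge6$. Also $R\to1$ uniformly when $u$ and $p/m$ are bounded away from zero, while $V(0^+)=0$ by Eq.~(\ref{hump}). Hence $v-V(\min\{p/m,U\})\to0$ uniformly in $p$. At fixed $m$ and $p\to\infty$, $P_m$ concentrates at $U$ and $R\to1$. $\square$

\section{Comparisons with experimental data}

No fit is performed here. We compare the theorems with the published features of the data, for $k=2$.

The pion and proton curves of Ref.~\cite{alice18} cross at positive $v_2$. By the Corollary, no blast wave of the stated class can reproduce this, whatever its temperature, Tsallis index, eccentricity or flow parameters. Within Eq.~(\ref{model}), the crossing requires the anisotropy to \emph{decline} with speed somewhere. For $V\ge0$, the first bound of Eq.~(\ref{bounds}) makes this quantitative. The decline $D$ is at least the measured drop of $v_2$ from its peak to its high-$p_T$ value, for each species.

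A single hump in $V$ is enough to generate the features that Ref.~\cite{wang} obtained by separate fits. For sufficiently heavy particles, Theorem 3(d) gives a rise and a fall, with a peak position proportional to the mass. Parts (b) and (c) give normal ordering at low $p_T$ for a mild decline, followed by exactly one crossing in the observed direction. The restriction to $\mathcal I$ is weak. For kaons and heavier particles it is empty when $T\le0.27$ GeV. For pions, $\mathcal I$ contains all $p_T\ge0.28$ GeV at $T=0.10$ GeV, and all $p_T\ge0.75$ GeV at $T=0.135$ GeV.

The $\phi$ meson goes beyond this picture. Its mass lies between those of the proton and the $\Lambda$, so Theorem 3(a) requires
\begin{equation}
v_2^{\phi}(p_T)\ge\min\{v_2^{p}(p_T),\,v_2^{\Lambda}(p_T)\}.
\label{phi}
\end{equation}
At intermediate $p_T$ the measured $\phi$ follows the pions and the baryons lie higher \cite{alice18}. To the accuracy of that grouping, Eq.~(\ref{phi}) is violated, and all Boltzmann sources satisfying Eq.~(\ref{hump}) are excluded as a complete explanation.

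A $\Lambda$--$\phi$ splitting has also been reported in OO collisions, where it was taken as qualitative evidence that mass alone does not govern $v_2$ \cite{aliceOO}. Theorem 2 turns this argument into an inequality for every nonnegative profile. As an example, take $T=0.135$ GeV and $U=3$, the temperature and top speed used in Ref.~\cite{guillen}. At $p_T=4$ GeV the transverse masses differ by $0.0248$ GeV for $\Lambda$ and $\phi$, and by $0.106$ GeV for protons and pions. For Boltzmann sources,
\begin{equation}
v_2^\Lambda-v_2^\phi\le0.10\,D,\qquad v_2^p-v_2^\pi\le0.41\,D .
\end{equation}
For any finite Tsallis index, the coefficients are $0.15$ and $0.56$.

\section{Discussion and conclusions}

The results have a simple interpretation. At fixed $p_T$, a heavier particle comes on average from a slower source. Mass ordering results when the slower sources are less anisotropic, and it can reverse when they are more anisotropic. The theorems make this exact for all masses and momenta, including light pions and the region between slow and fast particles that the saddle-point treatment \cite{borghini} leaves out.

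Event-by-event fluctuations do not affect the proofs. The scalar-product estimate of $v_k$ is linear in the sources of the particle of interest. It therefore has the form (\ref{v}), with $\mu$ averaged over events and $V$ measured against the reference flow vector.

The scope is that of Eq.~(\ref{model}). Resonance decays, quantum statistics, viscous corrections, radial components of the freeze-out normal and species-dependent source weights are not included. Any of these may evade the conclusions. Theorems 1 and 2 hold for both Tsallis and Boltzmann sources, whereas Theorem 3 is proved only for Boltzmann sources. We do not claim that a particular profile fits the data, or that hydrodynamic evolution produces a hump.

In summary, mass ordering and a monotonic rise of $v_2(p_T)$ are guaranteed by the same condition, an anisotropy that does not decline with source speed. A decline permits a fall and an inversion, within the sharp limits of Eq.~(\ref{bounds}). A single crossing can thus arise from one common set of thermal sources, and is not by itself evidence for coalescence. A minimum of $v_2$ as a function of mass cannot arise from Boltzmann sources whose profile satisfies Eq.~(\ref{hump}).

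\medskip\noindent\textbf{Data Availability}

No data were generated and no simulations were performed for this work.

\end{document}
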